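\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\Ii}{\mathbf{I}}
\newcommand{\Ri}{\mathbf{R}}
\newcommand{\Ci}{\mathbf{C}}
\newcommand{\Ti}{\mathbf{T}}
\newcommand{\Zi}{\mathbf{Z}}
\DeclareMathOperator{\RRe}{Re}

\begin{document}

\begin{center}
{\Large\bf Trace norm homogenization of}\\[3mm]
{\Large\bf periodic elliptic operators}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Bratteli, J{\o}rgensen and Robinson
on trace norm convergence in periodic homogenization. The theorem concerns
the semigroups $S^{(m),z}$ generated on the unit cube, with $z$-periodic
boundary conditions, by a complex second-order elliptic operator whose
coefficients have period $1/m$. Up to an error of order $1/m$ these
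semigroups are diagonal in the basis of plane waves, and a single test
function leads to a scalar differential equation for each diagonal entry.
The proof assumes no homogenization theorem and uses no kernels, resolvents
or perturbation theory. It covers all bounded measurable coefficients and
gives the optimal rate $1/m$, uniformly in $z$.
\end{abstract}

\section{Introduction}

We study the homogenization of a complex strongly elliptic operator $H$ of
second order with $\Zi^d$-periodic coefficients. Replace each coefficient
$c(x)$ by $c(mx)$, where $m$ is a positive integer, and let the resulting
operator act on the cube $\Ii^d=[0,1)^d$ with $z$-periodic boundary
conditions, $z\in\Ti^d$. It generates a semigroup $S^{(m),z}$ on
$L_2(\Ii^d)$. The main theorem of Bratteli, J{\o}rgensen and Robinson
(\cite{BJR}, Theorem~3.5) states that $S^{(m),z}_t$ converges to the
homogenized semigroup $\widehat S^z_t$ in the Hilbert--Schmidt and trace
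norms, uniformly for $z\in\Ti^d$ and for $t$ in compact subsets of
$(0,\infty)$. We recover this theorem by a direct proof of the bounds
\[
\|S^{(m),z}_t-\widehat S^z_t\|_{Tr}\leq a\,m^{-1}\,t^{-(d+2)/2}e^{\omega t}.
\]

The proof in \cite{BJR} passes through $\Ri^d$. It begins with the
homogenization theorem of \cite{BLP}, obtains local uniform convergence of
the heat kernels by a compactness argument from \cite{ZKON}, and returns to
the cube by the Zak transform. It requires Gaussian and H\"older bounds on
the kernels. For real coefficients these come from the theory of De~Giorgi
and Nash. For complex coefficients they can fail, and so they are a
hypothesis of the theorem. We do not need this hypothesis.

Later work provides error estimates in the operator norm. Birman and Suslina
\cite{BS} obtained them for self-adjoint resolvents by perturbation theory at
the bottom of the spectrum. Semigroups were treated by Suslina \cite{Sus} and
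by Zhikov and Pastukhova \cite{ZP}. Without self-adjointness one can estimate
the residual of a smoothed two-scale expansion \cite{Pas}, use a resolvent
identity with correctors \cite{Sen}, or make a block decomposition of a
first-order system \cite{CW} \cite{DGJ}. The results closest to our setting
are those of Senik \cite{Sen}, who allows complex coefficients and all lower
order terms. The shortest route to the theorem that we can assemble from this
literature has three stages: prove such a resolvent estimate in each fibre,
transfer it to the semigroup by a contour integral as in \cite{Mes}, and lift
it to the trace norm as in \cite{Zag}, Section~5.4. Thus the rate, and the
removal of the kernel hypothesis, are within reach of known methods. Our
contribution is the proof, which replaces the first two stages by a scalar
calculation.

The idea is as follows. Frequencies outside $[-\pi m,\pi m)^d$ contribute
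$O(1/m)$ to the semigroup, by an energy estimate. Frequencies inside this
cube are not coupled to each other, by periodicity. Hence there is no need to
construct an approximate solution, and it suffices to follow one Fourier
coefficient of the exact solution. Testing the heat equation against one
function gives the equation $y'+\mu y=O(1/m)$ for this purpose, where $\mu$
is the homogenized eigenvalue. No smoothing of correctors and no flux
potential is involved. Besides Fourier series we use only the Lax--Milgram
lemma, the generation theorem for sectorial forms and H\"older's inequality
for the Schatten norms.

The ingredients have familiar sources. Testing against the corrector of the
adjoint is Tartar's method \cite{MT}. The test function is the first-order
approximation to a Bloch wave (see \cite{CV} \cite{BG}). The frequency
cut-off and the accompanying Poincar\'e inequality occur in \cite{BS} and
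\cite{Sen}. Invariance under the lattice $m^{-1}\Zi^d$ is the basis of all
Bloch wave methods, and is used in \cite{BJR}, Section~4, after the
convergence theorem has been proved. The final passage to the trace norm is a
variant of \cite{BJR}, Lemma~2.5, and of the lifting argument in \cite{Zag}.
Each of these steps is proved below in the form required.

Section~2 contains the definitions and three elementary lemmas, and Section~3
the proof of the theorem. In Section~4 we deduce the asymptotics of the
eigenvalues. In Section~5 an example shows that the rate is optimal, and also
that the explicit formulas for the homogenized lower order coefficients in
the arXiv version of \cite{BJR} need a correction.

\section{Periodic operators}

In this section we define the operators and collect the estimates that follow
directly from ellipticity and periodicity. We write $(\cdot\,,\cdot)$ and
$\|\cdot\|$ for the inner product and norm of scalar or vector valued
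functions in $L_2(\Ii^d)$, and $\langle\cdot\,,\cdot\rangle$ and $|\cdot|$
for their Euclidean counterparts. Inner products are antilinear in the first
variable. The operator norm is also denoted by $\|\cdot\|$, and the Schatten
norm of order $n$ by $\|\cdot\|_n$.

Let $z=(e^{i\theta_1},\ldots,e^{i\theta_d})$ with $\theta\in[-\pi,\pi]^d$.
A function on $\Ri^d$ is $z$-periodic if $f(x+n)=z^nf(x)$ for all
$n\in\Zi^d$, and we identify it with its restriction to $\Ii^d$. Let $V_z$
consist of the $z$-periodic functions which are locally in $L_2$ together
with their first derivatives. In particular $V_1$ consists of periodic
functions. For $f\in V_z$ define two functions with values in $\Ci^{d+1}$ by
\[
Df=(f,\partial_1f,\ldots,\partial_df),\qquad
\nabla f=(0,\partial_1f,\ldots,\partial_df).
\]
The plane waves $e_k(x)=e^{ik\cdot x}$ with $k\in\Gamma_z=\theta+2\pi\Zi^d$
form an orthonormal basis of $L_2(\Ii^d)$. Setting $p_k=(1,ik)\in\Ci^{d+1}$
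one has $De_k=p_ke_k$ and
\begin{equation}
\|Df\|^2=\sum_{k\in\Gamma_z}|p_k|^2\,|(e_k,f)|^2 .\label{parseval}
\end{equation}

Let $c_{ij},c_i,c'_i,c_0\in L_\infty(\Ri^d)$ be complex and periodic. We
arrange them in a single matrix, with indices $0,\ldots,d$,
\[
A=\begin{pmatrix}c_0&(c_j)\\ (c'_i)&C\end{pmatrix},\qquad C=(c_{ij}).
\]
Our only assumption is that, for some $N>0$, one has
$\RRe C=(C+C^*)/2\geq N^{-1}I$ and $|A|\leq N$ almost everywhere. Then
\[
h^{(m)}_z(g,f)=(Dg,A(m\,\cdot)Df),\qquad f,g\in V_z,
\]
is the closed sectorial form considered in \cite{BJR}. Let $H^{(m)}_z$ be the
associated operator and $S^{(m),z}_t=\exp(-tH^{(m)}_z)$.

The homogenization is defined by the usual cell problem, which we pose for
the adjoint. For each $p\in\Ci^{d+1}$ the Lax--Milgram lemma gives a unique
$\chi_p\in V_1$ with mean zero such that $q_p=p+\nabla\chi_p$ satisfies
\begin{equation}
(q_p,A\nabla w)=0\qquad\text{for all }w\in V_1 .\label{cell}
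\end{equation}
The homogenized matrix $\widehat A$ is the constant matrix given by
\begin{equation}
\langle p,\widehat Ap'\rangle=(q_p,Ap')=(q_p,Aq_{p'}),\label{hom}
\end{equation}
where the second equality follows from (\ref{cell}). Its entries are written
out in Section~5. Let $\widehat H_z$ and $\widehat S^z$ be the operator and
semigroup obtained by using $\widehat A$ in place of $A(m\,\cdot)$. Thus
\[
\widehat S^z_te_k=e^{-t\mu_k}e_k,\qquad \mu_k=\langle p_k,\widehat Ap_k\rangle .
\]

Next we normalize $c_0$. If $\xi=(\xi_0,\xi')\in\Ci\times\Ci^d$ then
\[
\RRe\langle\xi,A\xi\rangle
\geq N^{-1}|\xi'|^2-2N|\xi_0||\xi'|-N|\xi_0|^2
\geq\kappa|\xi|^2-\omega|\xi_0|^2
\]
with $\kappa=(2N)^{-1}$ and $\omega=2N^3+N+\kappa$. The equation (\ref{cell})
does not involve $c_0$. Hence adding $\omega$ to $c_0$ adds $\omega I$ to
both $H^{(m)}_z$ and $\widehat H_z$, and multiplies both semigroups by
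$e^{-\omega t}$. Until Theorem~\ref{main} we suppose that this has been done,
so that
\begin{equation}
\RRe A\geq\kappa I,\qquad |A|\leq M=N+\omega .\label{normal}
\end{equation}
The letter $a$ denotes a positive constant which may change from line to line
but depends only on $d$ and $N$.

\begin{lemma}\label{lcell}
One has $\|\chi_p\|\leq\|q_p\|\leq M\kappa^{-1}|p|$. Moreover
$\RRe\widehat A\geq\kappa I$ and $|\widehat A|\leq M^2\kappa^{-1}$.
\end{lemma}

\begin{proof}
Periodic gradients are orthogonal to constants, so
$\|q_p\|^2=|p|^2+\|\nabla\chi_p\|^2$. Also $\|\chi_p\|\leq\|\nabla\chi_p\|$,
because $\chi_p$ has mean zero. All the statements now follow from
(\ref{hom}) and its consequence
\[
\kappa\|q_p\|^2\leq\RRe\langle p,\widehat Ap\rangle\leq M\|q_p\|\,|p|.\qedhere
\]
\end{proof}

Now fix $m$ and $z$, and abbreviate $h^{(m)}_z$, $S^{(m),z}$ and
$\widehat S^z$ to $h$, $S$ and $\widehat S$. Set
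\[
B=\Gamma_z\cap[-\pi m,\pi m)^d
\]
and let $P$ be the orthogonal projection onto the span of the $e_k$ with
$k\in B$. Since $|p_k|\geq m$ outside $B$, it follows from (\ref{parseval})
that
\begin{equation}
\|(I-P)f\|\leq m^{-1}\|Df\|,\qquad f\in V_z .\label{tail}
\end{equation}

\begin{lemma}\label{lsmooth}
Let $T$ be $S$, $\widehat S$ or one of their adjoints. Then, for all $t>0$,
\[
\|DT_t\|\leq a\,t^{-1/2},\qquad
\|T_t-PT_tP\|\leq a\,m^{-1}t^{-1/2},\qquad
\|T_t\|_{d+1}\leq a\,t^{-1/2}.
\]
\end{lemma}

\begin{proof}
First write $T_t=e^{-tG}$. By (\ref{normal}) and Lemma~\ref{lcell} the form
of $G$ has real part at least $\kappa\|Df\|^2$, and its values lie in the
sector $|\arg\zeta|\leq\vartheta$ with $\cos\vartheta=\kappa^2M^{-2}$. A
closed, densely defined form with values in this sector gives a semigroup
which is holomorphic and contractive for $|\arg t|<\pi/2-\vartheta$
(\cite{Kat}, Theorems~VI.2.1 and IX.1.24). Cauchy's estimate then yields
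$\|GT_t\|\leq a\,t^{-1}$, and therefore
\[
\kappa\|DT_tf\|^2\leq\RRe(T_tf,GT_tf)\leq a\,t^{-1}\|f\|^2 .
\]

Secondly, $\|T_t-PT_tP\|\leq\|(I-P)T_t\|+\|(I-P)T_t^*\|$. So the second bound
follows from the first and (\ref{tail}).

Thirdly, define $\Lambda e_k=|p_k|e_k$. Then $\|\Lambda T_t\|=\|DT_t\|$ by
(\ref{parseval}), and
\[
\|\Lambda^{-1}\|_{d+1}^{d+1}=\sum_{k\in\Gamma_z}(1+|k|^2)^{-(d+1)/2}\leq a .
\]
The last bound follows by writing $T_t=\Lambda^{-1}(\Lambda T_t)$.
\end{proof}

The next lemma shows that $PS_tP$ is diagonal. Here and below we use the fact
that $F$ and $F(m\,\cdot)$ have the same integral over $\Ii^d$ whenever $F$
is periodic.

\begin{lemma}\label{lbloch}
Let $k\in B$, $t>0$ and $u=S_te_k$, and set $\gamma=(e_k,u)$. Then
$u=e_k\,w(m\,\cdot)$ for some $w\in V_1$, and
\[
Pu=\gamma e_k,\qquad \|w-\gamma\|\leq m^{-1}\|Du\| .
\]
\end{lemma}

\begin{proof}
The translations $U_nf=f(\cdot+n/m)$, $n\in\Zi^d$, of $z$-periodic functions
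are unitary and preserve $V_z$ and $h$. Hence they commute with $S_t$, and
$U_nu=e^{ik\cdot n/m}u$. Thus $u/e_k$ has period $1/m$ in each variable,
which is the first statement. Consequently all frequencies of $u$ belong to
$k+2\pi m\Zi^d$. This set meets $B$ only in $k$, so $Pu=\gamma e_k$. Finally
$\|w-\gamma\|=\|(I-P)u\|$ and (\ref{tail}) applies.
\end{proof}

\section{Asymptotic estimates}

It remains to compare the diagonal entry $(e_k,S_te_k)$ with $e^{-t\mu_k}$.
Fix $k\in B$ and write $p=p_k$, $\mu=\mu_k$, $\chi=\chi_p$ and $q=q_p$. By
the definition of $B$ and Lemma~\ref{lcell},
\begin{equation}
|p|\leq a\,m,\qquad \|\chi\|\leq\|q\|\leq a\,|p|,\qquad
\kappa|p|^2\leq\RRe\mu\leq|\mu|\leq a\,|p|^2 .\label{sizes}
\end{equation}
We use the test function
\[
\psi=e_k\,\bigl(1+m^{-1}\chi(m\,\cdot)\bigr)\in V_z .
\]
The following calculation is the only step in which homogenization takes
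place.

\begin{lemma}\label{ltest}
If $u$ and $\gamma$ are as in Lemma~$\ref{lbloch}$ then
\[
|(\psi,u)-\gamma|\leq a\,m^{-1}\|Du\|,\qquad
|h(\psi,u)-\mu\gamma|\leq a\,m^{-1}|p|^2\,\|Du\| .
\]
\end{lemma}

\begin{proof}
Write $u=e_k\,w(m\,\cdot)$. As $\chi$ has mean zero,
$(\psi,u)-\gamma=m^{-1}(\chi,w-\gamma)$. But $m^{-1}\|\chi\|\leq a$ by
(\ref{sizes}), so the first bound follows from Lemma~\ref{lbloch}.

Next, the product rule gives
\[
D\psi=e_k\,(q+m^{-1}\chi p)(m\,\cdot),\qquad
Du=e_k\,g(m\,\cdot),\qquad g=wp+m\nabla w ,
\]
and in particular $\|g\|=\|Du\|$. Hence
$h(\psi,u)=(q,Ag)+m^{-1}(\chi p,Ag)$. In the first term substitute
$g=\gamma p+(w-\gamma)p+m\nabla w$. The gradient contributes nothing, by
(\ref{cell}), and $(q,Ap)=\mu$, by (\ref{hom}). Therefore
\[
h(\psi,u)-\mu\gamma=(q,(w-\gamma)Ap)+m^{-1}(\chi p,Ag).
\]
By (\ref{sizes}) and Lemma~\ref{lbloch} each term on the right has modulus at
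most $a\,m^{-1}|p|^2\|Du\|$.
\end{proof}

\begin{prop}\label{pnorm}
Under the normalization $(\ref{normal})$ one has
\[
\|S_t-\widehat S_t\|\leq a\,m^{-1}t^{-1/2}
\]
for all $t>0$.
\end{prop}

\begin{proof}
By Lemma~\ref{lsmooth} it is enough to estimate $P(S_t-\widehat S_t)P$. By
Lemma~\ref{lbloch} this operator is diagonal. Its entry at $k\in B$ is
$\gamma(t)-e^{-t\mu}$, where $\gamma(t)=(e_k,S_te_k)$.

Set $y(t)=(\psi,S_te_k)$. This function is continuous for $t\geq0$, and
$y(0)=1$ since $\chi$ has mean zero. For $t>0$ it is smooth, with
$y'(t)=-h(\psi,S_te_k)$. Combining Lemma~\ref{ltest} with the bounds
$\|DS_t\|\leq a\,t^{-1/2}$ and $|\mu|\leq a\,|p|^2$ one finds
\[
|y(t)-\gamma(t)|\leq a\,m^{-1}t^{-1/2},\qquad
|y'(t)+\mu y(t)|\leq a\,m^{-1}|p|^2\,t^{-1/2}.
\]
Now integrate $(e^{s\mu}y(s))'$ over $(0,t)$ and use
$\RRe\mu\geq\kappa|p|^2$. This gives
\[
|y(t)-e^{-t\mu}|\leq a\,m^{-1}\int_0^tds\,
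\bigl(|p|^2e^{-\kappa|p|^2(t-s)}\bigr)\,s^{-1/2}.
\]
The factor in brackets is at most $2(\kappa t)^{-1}$ on $(0,t/2)$, and its
integral over $(t/2,t)$ is at most $\kappa^{-1}$. So each half of the
integral is at most $a\,t^{-1/2}$. Hence
$|\gamma(t)-e^{-t\mu}|\leq a\,m^{-1}t^{-1/2}$, uniformly for $k\in B$.
\end{proof}

We now return to the original coefficient $c_0$.

\begin{thm}\label{main}
Let the coefficients be complex, measurable and periodic, with
$\RRe C\geq N^{-1}I$ and $|A|\leq N$. Then $S^{(m),z}_t$ and $\widehat S^z_t$
are of trace class for $t>0$, and there are $a,\omega>0$, depending only on
$d$ and $N$, such that
\[
\|S^{(m),z}_t-\widehat S^z_t\|_{HS}\leq\|S^{(m),z}_t-\widehat S^z_t\|_{Tr}
\leq a\,m^{-1}\,t^{-(d+2)/2}e^{\omega t}
\]
for all positive integers $m$, all $z\in\Ti^d$ and all $t>0$. In particular
both norms tend to zero as $m\to\infty$, uniformly for $z\in\Ti^d$ and for
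$t$ in compact subsets of $(0,\infty)$.
\end{thm}

\begin{proof}
The normalization (\ref{normal}) accounts for the factor $e^{\omega t}$, so
we may assume it. Recall that $\|XYZ\|_n\leq\|X\|\,\|Y\|_n\|Z\|$ and that
H\"older's inequality gives
$\|X_1\cdots X_n\|_{Tr}\leq\|X_1\|_n\cdots\|X_n\|_n$ (\cite{Sim}, Chapter~2).
Take $n=d+1$. Then $S_t=(S_{t/n})^n$ is of trace class by
Lemma~\ref{lsmooth}, and similarly for $\widehat S_t$. With $\tau=t/(n+1)$
one has
\[
S_t-\widehat S_t=\sum_{j=0}^{n}(S_\tau)^j\,(S_\tau-\widehat S_\tau)\,
(\widehat S_\tau)^{n-j}.
\]
Estimate the middle factor of each term by Proposition~\ref{pnorm}, and the
other $n$ factors by the last bound of Lemma~\ref{lsmooth}. Each term then
has trace norm at most $a\,m^{-1}\tau^{-(n+1)/2}$, as required. Finally, the
trace norm dominates the Hilbert--Schmidt norm.
\end{proof}

\section{Spectral consequences}

In this section $A$ is hermitian. Then $\widehat A$ is hermitian, by
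(\ref{hom}), and the operators are self-adjoint. List the eigenvalues of
$H^{(m)}_z$ as $\lambda_0(m,z)\leq\lambda_1(m,z)\leq\ldots$, counting
multiplicity. The corresponding list $\widehat\lambda_n(z)$ for
$\widehat H_z$ is the increasing rearrangement of the $\mu_k$,
$k\in\Gamma_z$. The following bound has the same form as that of Kenig, Lin
and Shen \cite{KLS} for the Dirichlet problem.

\begin{cor}\label{ceig}
For all $m$, $n$ and $z$,
\[
|\lambda_n(m,z)-\widehat\lambda_n(z)|\leq
a\,m^{-1}(\widehat\lambda_n(z)+\omega)^{3/2}.
\]
\end{cor}

\begin{proof}
Adopt the normalization (\ref{normal}), which adds $\omega$ to both
eigenvalues, and call the new values $\lambda$ and $\widehat\lambda$. The
minimax principle applied to the forms gives
$0<\lambda\leq M\kappa^{-1}\widehat\lambda$. Applied to the semigroups it
gives $|e^{-t\lambda}-e^{-t\widehat\lambda}|\leq\|S_t-\widehat S_t\|$. Take
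$t=1/\widehat\lambda$. The mean value theorem and Proposition~\ref{pnorm}
then show that
$t\,e^{-M/\kappa}|\lambda-\widehat\lambda|\leq a\,m^{-1}t^{-1/2}$.
\end{proof}

This also gives the asymptotic description of the Bloch spectrum in
\cite{BJR}, Corollary~4.7. Let $\widehat C$ be the block of $\widehat A$ with
indices $1,\ldots,d$.

\begin{cor}
Suppose $c_i=c'_i=c_0=0$. Arrange the numbers $m^2\lambda_n(1,\zeta)$, where
$n\geq0$ and $(\zeta_1^m,\ldots,\zeta_d^m)=z$, in increasing order. As
$m\to\infty$ this sequence converges term by term to the increasing
rearrangement of the numbers $\langle k,\widehat Ck\rangle$, $k\in\Gamma_z$.
\end{cor}

\begin{proof}
The space $L_2(\Ii^d)$ is the direct sum of the joint eigenspaces of the
translations $U_n$, and these reduce $H^{(m)}_z$. There is one for each
$\zeta$ in the statement, namely the image of the $\zeta$-periodic functions
under the isometry $f\mapsto f(m\,\cdot)$. In the absence of lower order terms
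this isometry identifies $m^2h^{(1)}_\zeta$ with the restriction of
$h^{(m)}_z$. Hence the $m^2\lambda_n(1,\zeta)$ are exactly the eigenvalues of
$H^{(m)}_z$. Since now $\mu_k=\langle k,\widehat Ck\rangle$, the statement
follows from Corollary~\ref{ceig}.
\end{proof}

\section{Concluding remarks}

We first write out the homogenized coefficients for general complex $A$. Let
$L=-\sum_{i,j}\partial_ic_{ij}\partial_j$, viewed as an isomorphism from the
functions of mean zero in $V_1$ onto the dual space, and set
$X_{ij}=\partial_i^*L^{-1}\partial_j$. Equation (\ref{cell}) says that
$L^*\chi_p=-\nabla^*A^*p$. Substitution in (\ref{hom}) gives
\begin{equation}
\widehat A_{\alpha\beta}=\int_{\Ii^d}dx\,A_{\alpha\beta}(x)
-\sum_{i,j=1}^d(\overline{A_{\alpha i}},X_{ij}A_{j\beta}),
\qquad 0\leq\alpha,\beta\leq d .\label{entries}
\end{equation}
These are the standard effective coefficients (compare \cite{Sen},
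Section~2). For real operators without lower order terms they are the ones
displayed in Section~3 of the arXiv version of \cite{BJR}. In general the
formulas given there must be read with the complex conjugate in the first
slot and with $L$ in place of the full periodic operator. They also lack the
sums in (\ref{entries}) with $\beta=0$, which are those containing the
$c'_j$. In particular they give $\widehat c_0=\int c_0$. Since limits are
unique, Theorem~\ref{main} shows that (\ref{entries}) defines the only
operator for which the convergence theorem can hold.

The additional terms need not vanish. Take $d=1$, $z=1$ and
$b(x)=\cos2\pi x$, and set $c_{11}=1$, $c_1=c'_1=b$ and $c_0=b^2$. Then
$h(f,f)=\|f'+b(m\,\cdot)f\|^2$, so the $S^{(m),1}_t$ are contractions which
fix the function
\[
f_m(x)=\exp\bigl(-(2\pi m)^{-1}\sin2\pi mx\bigr).
\]
As $f_m\to1$ uniformly, the limit semigroup fixes the constants. This forces
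$\widehat c_0=0$, although $\int c_0=1/2$. Here $X_{11}$ is the projection
onto the functions of mean zero, and (\ref{entries}) correctly gives
$\widehat H_1=-d^2/dx^2$.

The same example shows that the rate is optimal. If $k=2\pi m$ then
\[
|(e_k,(S^{(m),1}_t-\widehat S^1_t)f_m)|=(1-e^{-tk^2})\,|(e_k,f_m)|
=(4\pi m)^{-1}+O(m^{-2})
\]
for each fixed $t>0$, while $\|f_m\|\to1$. Thus $m^{-1}$ cannot be replaced
by $o(m^{-1})$ in Theorem~\ref{main}, even for the operator norm.

Finally, our argument is confined to $L_2$. The kernel estimates of
\cite{BJR} and the convergence on $L_p(\Ri^d)$ obtained there are separate
results, which depend on the Gaussian bounds. They are neither used nor
reproved here.

\end{document}
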